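\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bk{\Bbbk}
\newcommand\Fb{\mathbb{F}}
\newcommand\CB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\CD{\mathcal{D}}
\newcommand\CE{\mathcal{E}}
\newcommand\CG{\mathcal{G}}
\newcommand\CM{\mathcal{M}}
\newcommand\CN{\mathcal{N}}
\newcommand\CS{\mathcal{S}}
\newcommand\CY{\mathcal{Y}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\FZ{\mathfrak{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\PrL{\mathrm{Pr}}
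\newcommand\rev{\mathrm{rev}}
\newcommand\rB{\mathrm{B}}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The $n$-character theory of higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the 2-character theory of finite 2-groups to $n$-representations of arbitrary $\infty$-groups, for every $n\geq2$ and over an algebraically closed field of any characteristic. Irreducible $n$-characters are Lagrangian algebras in the category of class functors, and the character map is part of a fiber sequence whose base is the Picard space of $(n+1)\vect$. Two irreducible $n$-representations therefore have the same character exactly when they differ by an invertible $n$-vector space, and a Lagrangian algebra is a character exactly when a higher Brauer class vanishes. Characters determine representations for $n\leq3$. We show that they do not when $4\mid n$, and that infinitely many Lagrangian algebras are not characters when $n\equiv3\pmod 4$. The counterexamples are categorified Gauss sums.
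\end{abstract}

\tableofcontents

\section{Introduction}

In characteristic zero, an irreducible representation of a finite group can be recovered from its character. One proof has three steps.
\begin{enumerate}
\item Up to duality and normalization, the character is a primitive central idempotent of the group algebra.
\item Such idempotents correspond to simple quotients of the group algebra.
\item Over an algebraically closed field, each simple quotient is $\End(V)$ for a unique representation $V$. Over other fields there is an obstruction in a Brauer group.
\end{enumerate}

Huang, Xu and Zhang \cite{HXZ} categorified this result, using the categorical trace of Ganter and Kapranov \cite{GK08}. Let $\CG$ be a finite 2-group and let the field be algebraically closed of characteristic zero. They identify the 2-character of an irreducible 2-representation with a full center in $\FZ_1(\vect_\CG)$. With \cite[Proposition 4.8]{DMNO13}, this gives a bijection between irreducible 2-representations and Lagrangian algebras in the category of class functors \cite[Section 4.4]{HXZ}.

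One would like the same bijection for $n$-representations. We show that it fails, and we prove the theorem that replaces it. Let $\Pic_n$ be the space of invertible $n$-vector spaces and put $P_n=\pi_0\Pic_n$. For every $n\geq2$, every $\infty$-group $\CG$ and every algebraically closed field, Theorem \ref{thm_main} gives a fiber sequence of spaces
\[
\{\text{irreducible $n$-representations of }\CG\}\xrightarrow{\ \chi\ }\{\text{Lagrangian algebras}\}\longrightarrow\Pic_{n+1}.
\]
No finiteness condition is imposed on $\CG$. Together with our results on $P_n$, this has the following consequences.
\begin{enumerate}
\item Irreducible $V$ and $W$ have equivalent characters, as algebras, if and only if $W\simeq L\otimes V$ for some $L\in P_n$.
\item The obstruction for a Lagrangian algebra to be a character is a class in $P_{n+1}$, and every class occurs.
\item The character map is bijective for $n=2$. It is injective but not surjective for $n=3$.
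\item It is not injective when $n\equiv0\pmod4$, and not surjective when $n\equiv3\pmod4$.
\end{enumerate}
The last statement rests on Theorem \ref{thm_infinite}, which says that $P_n$ is infinite whenever $4\mid n$. We also prove the orthogonality of $n$-characters. We do not decide whether $P_n$ vanishes for $n\geq5$ with $4\nmid n$. In those dimensions the injectivity of $\chi$ is reduced to this question, which no longer involves the group.

For $n=2$ the ingredients are well known. Full centers are treated in \cite{Dav10,Shi20}, the relation between central algebras and dominant functors in \cite{BN11}, and local modules in \cite{Sch01}. Shimizu and Yadav \cite{SY26} extended the classification of Lagrangian algebras to finite tensor categories. Characters defined by higher traces are studied in \cite{Wan15,CCRY,PW26}. For $n=3$, an ordinary finite group and characteristic zero, the closest results are those of Etingof, Nikshych and Ostrik on centers and crossed extensions \cite{ENO11,ENO10}, and Xu's classification of Lagrangian algebras \cite{Xu24}. In higher dimensions, the principle that a center forgets only an invertible theory comes from the study of topological orders \cite{JF22,KZ22,KZZZ}.

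The results of Section \ref{sec_ss} are versions of results of Gaiotto and Johnson-Freyd \cite{GJF19} and of Kong and Zheng \cite{KZ22}. Reutter and Zetto \cite{RZ26} recently gave $\infty$-categorical foundations for higher idempotents and proved the existence of adjoints. We include direct proofs of what we need. The invertible objects of Section \ref{sec_invertible} are finite path integrals in the sense of \cite{FHLT}. The idea that Witt classes of finite quadratic forms should contribute to higher Picard groups appears in work announced by Johnson-Freyd and Reutter. Our proof that they do uses neither the cobordism hypothesis nor a classification of topological orders.

Section \ref{sec_prelim} fixes the framework and constructs full centers. Section \ref{sec_ss} proves that $n$-vector spaces are semisimple. Section \ref{sec_character} contains the main theorem and the orthogonality relation. Section \ref{sec_invertible} studies the groups $P_n$.

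\medskip
\noindent\textbf{Conventions and Notations}: The field $\bk$ is algebraically closed, of arbitrary characteristic. Categories are $\infty$-categories, and algebra is understood as in \cite{HA}. An $\infty$-group is the loop space $\CG$ of a pointed connected space $\rB\CG$; finite $n$-groups are examples. We write $f^R$ for the right adjoint of $f$, and $\Ar(\CM)$ for the arrow category of $\CM$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Atomic objects}

Let $\CS$ be a presentably symmetric monoidal category. An \emph{$\CS$-module} is an object of $\PrL_\CS=\Mod_\CS(\PrL^{\mathrm L})$, and a \emph{linear functor} is a morphism of $\PrL_\CS$. In particular, linear functors preserve colimits. They form an $\CS$-module $\fun(\CM,\CN)$. A module has hom objects $\CM(x,y)\in\CS$. As in \cite{HXZ}, we put
\[
\dim(\CM)\coloneqq\End(\CM)(1_\CM,1_\CM).
\]

An object $x$ is \emph{atomic} if $\CM(x,-)$ is linear. For a set $X$ of objects, $\gen X$ is the smallest full subcategory that contains $X$ and is closed under colimits and the $\CS$-action. A linear functor is \emph{dominant} if its image generates the target. Let $\At(\CS)\subset\PrL_\CS$ consist of the modules generated by atomic objects and the linear functors preserving atomic objects. This is the category of Cauchy complete $\CS$-enriched categories. We use the following standard facts; see \cite{Ram24,RZ25} and \cite[Section 4.8.5]{HA}.
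\begin{enumerate}[label=(A\arabic*)]
\item The category $\At(\CS)$ is presentably symmetric monoidal, with colimits and tensor products computed in $\PrL_\CS$. A colimit is generated by the images of its terms. The objects $x\otimes y$, with $x,y$ atomic, are atomic generators of $\CM\otimes\CN$, and
\[
(\CM\otimes\CN)(x\otimes y,x'\otimes y')\simeq\CM(x,x')\otimes\CN(y,y').
\]
\item A linear functor with source in $\At(\CS)$ preserves atomic objects if and only if its right adjoint is linear. It is then fully faithful as soon as it induces equivalences on the hom objects between a set of atomic generators. The atomic objects of $\CS$ are its dualizable objects.
\item Each $\CM\in\At(\CS)$ is dualizable in $\PrL_\CS$. The functors $x^*=\CM(x,-)$, with $x$ atomic, are atomic generators of $\CM^\vee$.
\item The functor $\Sigma\colon A\mapsto(\RMod_A(\CS),A)$ is a symmetric monoidal equivalence from algebras in $\CS$ to modules with a chosen atomic generator. Its inverse takes endomorphisms of the generator.
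\item The limit and colimit of a diagram $U$ in $\PrL_\CS$ indexed by a space agree. The inclusion $x_!$ of a term is left adjoint to the projection $x^*$, and $y^*x_!\simeq\colim_{\gamma\colon x\to y}U(\gamma)$.
\end{enumerate}

\subsection{Drinfeld centers and full centers}

We call an algebra $\CC$ in $\At(\CS)$ \emph{rigid} if it is generated by objects that have left and right duals. Let $f$ be a functor of modules or bimodules over a rigid algebra, and suppose that $f^R$ is linear. Then $f^R$ is a module or bimodule functor. Indeed, the map $c\otimes f^R(y)\to f^R(c\otimes y)$ is invertible for dualizable $c$, hence for all $c$, and likewise on the other side.

Fix a rigid algebra $\CC$. Its \emph{Drinfeld center} $\CZ=\FZ_1(\CC)$ is the $E_2$-algebra of endomorphisms of the unit in the monoidal category $\BMod_\CC$ of $\CC$-bimodules in $\PrL_\CS$. By \cite[Section 4.8.5]{HA} there are monoidal functors
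\[
\Alg(\CZ)\xrightarrow{\ A\mapsto\CZ_A\coloneqq\RMod_A(\CZ)\ }\Mod_\CZ(\PrL_\CS)_{\CZ/}\xrightarrow{\ \CC\otimes_\CZ-\ }(\BMod_\CC)_{\CC/}.
\]
The right adjoint of the first sends $p\colon\CZ\to\CN$ to $p^Rp(1)$. The right adjoint of the second is $\Gamma=\fun_{\CC|\CC}(\CC,-)$. Algebras in $\BMod_\CC$ are algebras under $\CC$ \cite[Section 3.4.1]{HA}. Passing to algebra objects, we obtain an adjunction
\[
\Alg_{E_2}(\CZ)\rightleftarrows\Alg(\PrL_\CS)_{\CC/}.
\]
The left adjoint sends $A$ to the free module functor $\phi\colon\CC\to\CC_A$, where $\CC_A=\CC\otimes_\CZ\CZ_A\simeq\RMod_A(\CC)$ by \cite[Theorem 4.8.4.6]{HA}. The right adjoint sends $\rho\colon\CC\to\CE$ to an $E_2$-algebra $Z(\rho)$, which we call its \emph{full center}.

The category $\CZ_A^{\mathrm{loc}}$ of \emph{local $A$-modules} is the category of endofunctors of the regular $\CZ_A$-bimodule in $\Mod_\CZ(\PrL_\CS)$.

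\begin{prop}\label{prop_center}
Let $\CC$ be a rigid algebra in $\At(\CS)$.
\begin{enumerate}[(1)]
\item If $\rho\colon\CC\to\CE$ is an algebra morphism in $\At(\CS)$, then $Z(\rho)$ has underlying object $\rho^R(1)\in\CC$, and $\CC_{Z(\rho)}\simeq\gen{\rho(\CC)}$ as algebras under $\CC$.
\item The functor $A\mapsto\CC_A$ is an equivalence from $\Alg_{E_2}(\CZ)$ to the category of dominant algebra morphisms $\CC\to\CE$ in $\At(\CS)$.
\item We have $\CZ_A^{\mathrm{loc}}\simeq\FZ_1(\CC_A)$.
\end{enumerate}
\end{prop}

\begin{proof}
By rigidity, $\rho\dashv\rho^R$ is an adjunction of bimodules. So $\Gamma(\rho)$ has right adjoint $\Gamma(\rho^R)$, and the underlying object of $Z(\rho)$ is $\rho^R(1)$.

The forgetful functor $\phi^R$ is linear and conservative, so $\phi$ is a dominant algebra morphism in $\At(\CS)$. The forgetful functor $\CZ\to\CC$ is conservative, and it sends the unit $A\to Z(\phi)$ to the equivalence $A\simeq\phi^R(1)$. Thus the unit of the adjunction is invertible.

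Let $\kappa\colon\CC_{Z(\rho)}\to\CE$ be the counit. By the triangle identity, it induces an equivalence $\phi^R(1)\simeq\rho^R(1)$. Both right adjoints are module functors, so $\phi^R\phi\simeq\rho^R\rho$. Hence $\kappa$ is fully faithful by (A2), with image $\gen{\rho(\CC)}$. This proves (1) and (2).

The categories $\CZ_A$ and $\Gamma(\CC_A)$ are monadic over $\CZ$. The comparison of their monads becomes invertible in $\CC$, so $\CZ_A\simeq\Gamma(\CC_A)$. The monoidal adjunction $\CC\otimes_\CZ-\dashv\Gamma$ induces an adjunction on bimodules. It gives
\[
\fun_{\CC_A|\CC_A}(\CC_A,\CC_A)\simeq\fun_{\CZ_A|\CZ_A}(\CZ_A,\Gamma(\CC_A))\simeq\CZ_A^{\mathrm{loc}}.\qedhere
\]
\end{proof}

\subsection{Higher vector spaces}\label{sec_nvec}

\begin{defn}
Let $\CS_1$ be the ordinary category of all $\bk$-vector spaces, and put $\CS_{n+1}=\At(\CS_n)$. An \emph{$n$-vector space} is a dualizable object of $\CS_n$. These form the category $n\vect$.
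\end{defn}

This is the enriched form of the definition in \cite{GJF19}. We will see that 2-vector spaces are finite semisimple categories. In characteristic zero, the simple 3-vector spaces are the module 2-categories of fusion categories.

By induction, $\CS_n$ has finite direct sums and its mapping spaces are $(n-1)$-truncated. We denote its unit by $\one_n$ or $\one$, so that $\one_{n+1}=\CS_n$. An \emph{element} of $V\in\CS_n$ is a morphism $\one\to V$. For $n\geq2$ this is an atomic object. For $n=1$ it is a vector, and $\gen X$ then denotes the linear span. The morphisms $x\to y$ in an $\CS_n$-module $\CM$ are the elements of $\CM(x,y)$.

An object $V$ with a chosen element $v$ is called \emph{pointed}, and we put $\Omega V=V(v,v)$. Both functors in the adjunction $\Sigma\dashv\Omega$ are symmetric monoidal. Iteration gives a fully faithful functor $\Sigma^j$ from $E_j$-algebras in $\CS_n$ to pointed objects of $\CS_{n+j}$, with right adjoint $\Omega^j$.

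Let $V\in n\vect$ with $n\geq2$. Evaluation and coevaluation are morphisms of $\CS_n$. So $1_V$ is an element of $\End(V)=V\otimes V^\vee$, and $V(x,y)\in(n-1)\vect$ for all elements $x,y$. Conversely, let $y$ be an object such that $V(x,y)$ is dualizable for every element $x$. Evaluation at $y$ is then a morphism $V\otimes V^\vee\to V$ of $\CS_n$. It sends $1_V$ to $y$, so $y$ is an element. It follows that the right adjoint of a morphism in $n\vect$ preserves elements.

Let $\Pic_n$ be the space of invertible objects of $\CS_n$, and let $P_n=\pi_0\Pic_n$. The elements of $\one_{n+1}$ are the $n$-vector spaces, so $\Pic_n$ is the loop space of $\Pic_{n+1}$. Therefore
\begin{equation}\label{eq_pic}
\pi_i\Pic_n=P_{n-i}\quad(i<n),\qquad\pi_n\Pic_n=\bk^\times,\qquad\pi_i\Pic_n=0\quad(i>n).
\end{equation}

\section{Semisimplicity of higher vector spaces}\label{sec_ss}

\subsection{Generators and identity morphisms}

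\begin{lem}\label{lem_through}
Let $X$ be a set of objects in an $\CS_n$-module $\CM$, and let $y\in\gen X$ be atomic. Then $\CM(y,y)$ is generated by the composites $y\to x\to y$ with $x\in X$.
\end{lem}

\begin{proof}
Consider the objects $z$ such that $\CM(y,z)$ is generated by the composites $y\to x\to z$. They include $X$. Since $y$ is atomic, (A1) shows that they are closed under colimits and the $\CS_n$-action.
\end{proof}

Call a morphism of $\Ar(\CM)$ \emph{negligible} if it factors through an object of $\Ar(\CM)$ that is an equivalence in $\CM$.

\begin{lem}\label{lem_negligible}
Let $u$ be an arrow in an $\CS_n$-module $\CM$, and put $E=\Ar(\CM)(u,u)\in\CS_n$. Let $N$ be the set of negligible endomorphisms of $u$. If $1_u\in\gen N\subset E$, then $u$ is an equivalence.
\end{lem}

\begin{proof}
Enriched functors preserve the hypothesis. Applying the functors $\CM(z,-)$, we may assume that $\CM=\CS_n$. If $n=1$, then $1_u$ is a linear combination of negligible endomorphisms. So $u$ is a retract of a finite sum of isomorphisms.

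Let $n\geq2$ and argue by induction. Write $u\colon H\to H'$. Then $E$ acts compatibly on $H$ and $H'$. Fix $h\in H$, let $\eta_h\colon h\to u^Ruh$ be the unit, and consider the $\CS_{n-1}$-linear functor
\[
F\colon E\to\Ar(H),\qquad b\mapsto\eta_{bh}.
\]
Taking mates gives morphisms $\lambda_b\colon b\eta_h\to\eta_{bh}$, natural in $b$, with $\lambda_{1_u}$ the identity. If $c\in N$, then $\lambda_c$ is negligible, because mates respect composition of squares and the unit of an equivalence is invertible. For any $\iota\colon1_u\to c$, the morphism $F(\iota)\simeq\lambda_c\circ\iota\eta_h$ is therefore negligible.

By Lemma \ref{lem_through}, $E(1_u,1_u)$ is generated by composites $1_u\to c\to1_u$ with $c\in N$. Applying $F$, we see that $\eta_h$ satisfies the hypothesis of the lemma over $\CS_{n-1}$. Hence $\eta_h$ is invertible, and $u$ is fully faithful.

The image of $u$ is now closed under colimits and the $\CS_{n-1}$-action. For $h'\in H'$ it contains $ch'$ for every $c\in N$. Since $1_u\in\gen N$, it contains $h'$.
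\end{proof}

\begin{lem}\label{lem_generate}
Let $X$ be a set of atomic objects in an $\CS_n$-module $\CM$, and let $y\in\CM$. Suppose that $1_y$ lies in the subobject generated by the composites $y\to x\to y$ with $x\in X$. Then $y\in\gen X$, and $y$ is atomic.
\end{lem}

\begin{proof}
By Lemma \ref{lem_negligible}, an enriched natural transformation that is invertible on $X$ is invertible at $y$. For the first claim, apply this to the counit of the inclusion $\gen X\subset\CM$. For the second, apply it to the comparison maps $\colim_j\CM(-,z_j)\to\CM(-,\colim_jz_j)$ and $s\otimes\CM(-,z)\to\CM(-,s\otimes z)$.
\end{proof}

\subsection{Simple \texorpdfstring{$n$}{n}-vector spaces}

We call $V\in n\vect$ \emph{simple} if it is nonzero and every nonzero element generates it. Suppose that $n\geq2$ and that $V$ is a finite direct sum of simple objects $V_i$. For a set $X$ of elements, $\gen X$ is closed under retracts. So it is the sum of those $V_i$ in which some member of $X$ has a nonzero component. In particular, the simple summands are unique.

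For $n\geq3$, we call a nonzero element $y$ \emph{homogeneous} if $1_y$ lies in a single simple summand of $V(y,y)$.

\begin{thm}\label{thm_ss}
Let $n\geq2$.
\begin{enumerate}[(1)]
\item Every $n$-vector space is a finite direct sum of simple ones.
\item The unit is simple. Tensor products and duals of simple $n$-vector spaces are simple.
\item If $n\geq3$, every element of an $n$-vector space is a finite direct sum of homogeneous elements.
\end{enumerate}
In particular, the tensor product of two nonzero elements of $n$-vector spaces is nonzero.
\end{thm}

\begin{proof}
Let $V\in n\vect$. By Lemma \ref{lem_through}, $\dim(V)$ is generated by composites
\begin{equation}\label{eq_composite}
1_V\xrightarrow{\ \Delta\ }v\otimes w^*\xrightarrow{\ \pi\ }1_V,
\end{equation}
where $v,w$ are elements of $V$. If $n=2$, then $1_V$ is a retract of a finite sum of functors $v\otimes w^*$. So $V$ has an atomic generator, and $V\simeq\Sigma A$. The algebra $A$ is finite-dimensional and projective as a bimodule. It is thus a product of matrix algebras, and $V$ is a finite sum of copies of $\one_2$.

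Now let $n\geq3$ and assume the theorem for $n-1$. It applies to all hom objects between elements of $V$.

\emph{Step 1: splitting elements.} Let $y$ be an element and $A=V(y,y)$. Write $1_y=\bigoplus_ie_i$, with the $e_i$ nonzero and in distinct simple summands. For $i\neq j$, the product $e_ie_j$ is a retract of both $e_i$ and $e_j$, so it vanishes. Put $A_i=\{a\in A\mid e_ja=0\text{ for }j\neq i\}$. The natural decomposition $a\simeq\bigoplus_ie_ia$ shows that $A=\bigoplus_iA_i$ as a right $A$-module. Since $\gen y\simeq\Sigma A$, we obtain $y=\bigoplus_iy_i$ with projectors $e_i$. The object $V(y_i,y_i)$ is a direct summand of $A$ with identity $e_i$. This proves (3).

\emph{Step 2: if $y$ is homogeneous, $x$ is an element and $V(y,x)\neq0$, then $y\in\gen x$.} Choose a nonzero $f\colon y\to x$. Let $A^0$ be the simple summand of $V(y,y)$ containing $1_y$. For every nonzero element $e\in A^0$ we have $1_y\in\gen e$, and hence $fe\neq0$.

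Choose a composite \eqref{eq_composite} such that $\pi_y\Delta_y$ has a nonzero component in $A^0$. We regard $\Delta_y$ as an element of $V(w,y)\otimes V(y,v)$. By the Yoneda lemma, $\pi$ comes from a morphism $p\colon v\to w$, and composition with $\pi_y$ sends $b\otimes a$ to $bpa$. By induction, $\gen{\Delta_y}$ is a sum of tensor products of simple summands. So it contains an element $b\otimes a$ such that $a$ lies in a simple summand $Q\subset V(y,v)$ and $bpa$ has a nonzero component in $A^0$. Then $fbpa\neq0$, and therefore $fb\otimes a\neq0$.

Let $J\subset V(y,v)$ be the summand generated by the morphisms that factor through $x$. Naturality gives $(f_*\otimes1)\Delta_y\simeq(1\otimes f^*)\Delta_x$. Consequently
\[
0\neq fb\otimes a\in\gen{(1\otimes f^*)\Delta_x}\subset V(w,x)\otimes J,
\]
which forces $Q\subset J$. Thus the summand of $V(y,y)$ generated by the composites $y\to x\to y$ contains $bpa$. It therefore contains $A^0$, and Lemma \ref{lem_generate} gives $y\in\gen x$.

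\emph{Step 3: decomposition.} If $y$ is homogeneous and $x\in\gen y$ is a nonzero element, then $V(y,x)\neq0$. So $\gen x=\gen y$ by Step 2. By Step 2 again, the subcategories generated by two homogeneous elements are either equal or mutually orthogonal. By Step 1 and (A2), $V$ is a direct sum of such subcategories $V_i$. Each $V_i$ is a retract of $V$, hence dualizable, and it is simple. There are finitely many, because the objects $\dim(V_i)$ are independent nonzero summands of $\dim(V)\in(n-1)\vect$. This proves (1).

We have also shown that an $n$-vector space with a homogeneous generator is simple. By induction and (A1), this applies to the unit and to a tensor product of simple objects. Finally, a decomposition of $V^\vee$ gives one of $V$. This proves (2).
\end{proof}

\begin{cor}\label{cor_invertible}
Let $n\geq2$ and $W\in(n+1)\vect$.
\begin{enumerate}[(1)]
\item $W$ is invertible if and only if $\dim(W)\simeq\one$. In that case $W$ is simple.
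\item If $W$ is invertible and $w$ is homogeneous, then $\CE=W(w,w)$ is a simple $n$-vector space, and $\CE\otimes\CE^\rev\simeq\End(\CE)$ as algebras.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $\dim(W)\simeq\one$, then $W$ is indecomposable, hence simple. So $\End(W)$ is simple and is generated by $1_W$. By (A4), $W\otimes W^\vee\simeq\Sigma\dim(W)\simeq\one$. The converse is clear.

(2) The equivalence $\ev\colon W\otimes W^\vee\to\one$ sends $w\otimes w^*$ to $\CE$. Taking endomorphisms gives the equivalence of algebras. The unit of $\CE\otimes\CE^\rev$ lies in one simple summand. The unit of $\End(\CE)$ meets one simple summand for each simple summand of $\CE$. So $\CE$ is simple.
\end{proof}

\subsection{Adjoints}

\begin{lem}\label{lem_adjoint}
Let $V\in n\vect$ with $n\geq3$. Every morphism between elements of $V$ has both adjoints. In particular, $V(x,x)$ is rigid for each element $x$.
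\end{lem}

\begin{proof}
Choose a generating element $v$ and write $V=\Sigma A$. A morphism between elements is a functor $f\colon M\to N$ of right $A$-modules with $M,N\in(n-1)\vect$. Its right adjoint preserves elements. We must show that the arrows
\[
\beta_{z,a}\colon f^R(z)a\to f^R(za)
\]
are invertible. The corresponding arrows for $(v\otimes v^*)(f)=f\otimes1_A$ are invertible.

The category $\dim(V)$ acts compatibly on $M$ and $N$. Mates give morphisms $b\beta_{z,a}\to\beta_{bz,a}$ in $\Ar(M)$, natural in $b\in\dim(V)$. They are negligible when $b$ is a composite $1_V\to v\otimes v^*\to1_V$, and such composites generate $\dim(V)$. As in the proof of Lemma \ref{lem_negligible}, the linear functor $b\mapsto\beta_{bz,a}$ sends each morphism from the unit to such a composite to a negligible morphism. Lemmas \ref{lem_through} and \ref{lem_negligible}, over $\CS_{n-2}$, show that $\beta_{z,a}$ is invertible. Left adjoints are obtained by applying this to $V^\vee$.
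\end{proof}

\section{The \texorpdfstring{$n$}{n}-characters for higher groups}\label{sec_character}

Throughout this section $n\geq2$ and $\CS=\CS_{n-1}$.

\subsection{Definition and basic properties}

Let $\CG$ be an $\infty$-group. Its \emph{group algebra} is
\[
\one_n[\CG]=\colim_\CG\one_n\simeq\fun(\CG,\CS).
\]
It is generated by the invertible objects $g\in\CG$, so it is rigid. An \emph{$n$-representation} is a functor $\rB\CG\to n\vect$. Equivalently, it is an $n$-vector space $V$ with an algebra morphism $\rho\colon\one_n[\CG]\to\End(V)$. A \emph{class functor} is an object of $\fun(\CG,\CS)^\CG$, the homotopy fixed points for conjugation.

\begin{defn}
The \emph{$n$-character} of $V$ is the class functor
\[
\chi_V(g)\coloneqq\End(V)(1_V,\rho(g))\in(n-1)\vect.
\]
Its conjugation invariance comes from the naturality of this expression in the pair $(V,\rho(g))$.
\end{defn}

By (A1) and transposition, there are equivalences of class functors
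\begin{equation}\label{eq_basic}
\chi_{V\otimes W}(g)\simeq\chi_V(g)\otimes\chi_W(g),\qquad\chi_{V^\vee}(g)\simeq\chi_V(g^{-1}).
\end{equation}

Bimodules over $\one_n[\CG]$ are functors $\rB\CG\times\rB\CG\to\PrL_\CS$, and the regular bimodule is induced from the diagonal. Hence $\Gamma$ takes homotopy fixed points for conjugation. In particular we have an equivalence
\[
\Phi\colon\FZ_1(\one_n[\CG])\simeq\fun(\CG,\CS)^\CG,
\]
which extends the Fourier 2-transform of \cite{HXZ}. We use it to make class functors an $E_2$-monoidal category. Write $Z(V)$ for $Z(\rho)$.

\begin{prop}\label{prop_character}
We have $\Phi(Z(V))\simeq\chi_{V^\vee}$.
\end{prop}

\begin{proof}
By the proof of Proposition \ref{prop_center}, $Z(V)$ is the image of the fixed point $1_V$ under the equivariant functor $\rho^R$. So, equivariantly in $g$,
\[
\Phi(Z(V))(g)\simeq\End(V)(\rho(g),1_V)\simeq\chi_V(g^{-1})\simeq\chi_{V^\vee}(g).\qedhere
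\]
\end{proof}

From now on $\chi_V$ carries the $E_2$-algebra structure of $Z(V^\vee)$. For $n=2$, the object $\rho^R(1)$ is the end $\int_v[v,v]$ of internal homs \cite{Shi20}, and we recover the algebra used in \cite{HXZ}.

\subsection{Irreducible \texorpdfstring{$n$}{n}-characters and Lagrangian algebras}

The next results hold for every rigid algebra $\CC$ in $\CS_n$. A \emph{representation} of $\CC$ is an $n$-vector space $V$ with an algebra morphism $\rho\colon\CC\to\End(V)$. It is \emph{irreducible} if it is nonzero and is not a direct sum of two nonzero representations. Let $\Irr(\CC)$ be the space of irreducible representations. We first prove an analogue of Burnside's theorem.

\begin{prop}\label{prop_burnside}
Every representation is a finite direct sum $V=\bigoplus_\alpha V_\alpha$ of irreducible ones, and
\[
\gen{\rho(\CC)}=\prod_\alpha\End(V_\alpha)\subset\End(V).
\]
In particular, $V\neq0$ is irreducible if and only if $\rho$ is dominant.
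\end{prop}

\begin{proof}
Write $V=\bigoplus_{i\in I}U_i$ with $U_i$ simple. By Theorem \ref{thm_ss}, the simple summands of $\End(V)$ are the $U_i\otimes U_j^\vee$. So $\gen{\rho(\CC)}$ is the sum of these over the set $R$ of pairs $(i,j)$ for which some component $\rho(c)_{ij}\colon U_j\to U_i$ is nonzero.

The relation $R$ is reflexive because $\rho$ is unital. It is symmetric because $c$ can be chosen dualizable, and the adjoint of a nonzero functor is nonzero. It is transitive because $\gen{\rho(\CC)}$ is closed under composition, and
\[
(x\otimes y^*)\circ(y\otimes z^*)\simeq V(y,y)\otimes x\otimes z^*\neq0
\]
for nonzero elements $x,y,z$. The equivalence classes of $R$ give the required summands $V_\alpha$.
\end{proof}

Call an algebra $\CE$ in $\CS_n$ a \emph{separable multi-fusion $(n-1)$-category} if $\Sigma\CE\in(n+1)\vect$. This means that $\CE$ is dualizable both as an object and as a module over $\CE\otimes\CE^\rev$. Such an algebra is rigid by Lemma \ref{lem_adjoint}.

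\begin{defn}\label{defn_lagrangian}
An $E_2$-algebra $A$ in $\CZ=\FZ_1(\CC)$ is \emph{Lagrangian} if $\CC_A$ is a separable multi-fusion $(n-1)$-category and $\CZ_A^{\mathrm{loc}}\simeq\one_n$. Let $\Lag(\CC)$ be the space of Lagrangian algebras.
\end{defn}

\begin{lem}\label{lem_lagrangian}
An $E_2$-algebra $A$ is Lagrangian if and only if $\Sigma\CC_A$ is invertible.
\end{lem}

\begin{proof}
Under either hypothesis, $\CE=\CC_A$ has a dual $\CE^!$ as a module over $\CE\otimes\CE^\rev$ in $\CS_n$. The inclusion $\CS_n\subset\PrL_\CS$ preserves relative tensor products, and hence this duality. So both $\dim(\Sigma\CE)$ and $\FZ_1(\CE)$ are $\CE^!\otimes_{\CE\otimes\CE^\rev}\CE$. Now use Proposition \ref{prop_center}(3) and Corollary \ref{cor_invertible}(1).
\end{proof}

We call $b(A)\coloneqq\Sigma\CC_A\in\Pic_{n+1}$ the \emph{Brauer class} of the Lagrangian algebra $A$.

\begin{thm}\label{thm_main}
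Let $\CC$ be a rigid algebra in $\CS_n$. The full center of an irreducible representation is Lagrangian, and
\[
\Irr(\CC)\xrightarrow{\ Z\ }\Lag(\CC)\xrightarrow{\ b\ }\Pic_{n+1}
\]
is a fiber sequence. The loop space $\Pic_n$ of the base acts on $\Irr(\CC)$ by tensor product. If $\CC=\one_n[\CG]$, then $b$ is surjective on connected components.
\end{thm}

\begin{proof}
By Proposition \ref{prop_center}(2) and Lemma \ref{lem_lagrangian}, $\Lag(\CC)$ is the space of dominant algebra morphisms $\CC\to\CE$ with $\Sigma\CE$ invertible. Apply (A4) over $\CS_n$, and recall that every nonzero element of an invertible object generates it. We find that $\Lag(\CC)$ is the space of triples consisting of
\begin{itemize}
\item an object $W\in\Pic_{n+1}$,
\item a nonzero element $w$ of $W$, and
\item a dominant algebra morphism $\rho\colon\CC\to W(w,w)$.
\end{itemize}
The algebra belonging to a triple is $Z(\rho)$, and $b$ is the projection to $W$.

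In the fiber over $W=\one_{n+1}$, the element $w$ is a nonzero $n$-vector space $V$, and $W(w,w)=\End(V)$. By Proposition \ref{prop_burnside}, this fiber is $\Irr(\CC)$. The automorphism of $\one_{n+1}$ given by $L\in\Pic_n$ is $L\otimes-$, which identifies the action.

Finally, given $W\in\Pic_{n+1}$, choose $w$ homogeneous. By Corollary \ref{cor_invertible}(2), the unit $\one_n\to W(w,w)$ is dominant. Composing it with the augmentation $\one_n[\CG]\to\one_n$ gives a triple over $W$.
\end{proof}

\begin{cor}\label{cor_main}
Let $\CG$ be an $\infty$-group.
\begin{enumerate}[(1)]
\item An $n$-representation $V$ is irreducible if and only if $\chi_V$ is Lagrangian.
\item A Lagrangian algebra $A$ is an $n$-character if and only if $b(A)$ is trivial in $P_{n+1}$.
\item Two $n$-representations $V,W$ have equivalent characters, as $E_2$-algebras, if and only if their irreducible summands can be matched so that $W_\alpha\simeq L_\alpha\otimes V_\alpha$ with $L_\alpha\in P_n$. Here $\CG$ acts trivially on $L_\alpha$.
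\end{enumerate}
\end{cor}

\begin{proof}
Put $\CC=\one_n[\CG]$. By Proposition \ref{prop_character} we may replace characters by full centers. Propositions \ref{prop_center} and \ref{prop_burnside} give $\CC_{Z(V)}\simeq\prod_\alpha\End(V_\alpha)$ under $\CC$. So $\Sigma\CC_{Z(V)}\simeq\bigoplus_\alpha\one$, which proves (1). Then (2) follows from Theorem \ref{thm_main}.

The factors $\End(V_\alpha)$ are the minimal nonzero direct summands of $\CC_{Z(V)}$ that are two-sided ideals. An equivalence $\CC_{Z(V)}\simeq\CC_{Z(W)}$ under $\CC$ therefore matches the factors and the projections onto them. So $Z(V)\simeq Z(W)$ if and only if $Z(V_\alpha)\simeq Z(W_\alpha)$ after reindexing. The fiber sequence now gives (3).
\end{proof}

\begin{expl}
Suppose that the underlying $n$-vector spaces of $V$ and $W$ are sums of copies of $\one_n$, as in the Kapranov--Voevodsky model. Then each $L_\alpha$ in (3) is trivial. So in every dimension, characters distinguish the representations of this kind.
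\end{expl}

\subsection{Orthogonality of \texorpdfstring{$n$}{n}-characters}

Following \cite[Section 4.7]{HXZ}, define the inner product of two class functors by
\[
\langle F,F'\rangle\coloneqq\Bigl(\colim_{g\in\CG}F(g^{-1})\otimes F'(g)\Bigr)^\CG\in\CS.
\]
Let $\fun_\CG(V,W)=\fun(V,W)^\CG$ be the $\CS$-module of equivariant linear functors.

\begin{thm}
For all $n$-representations $V,W$ of an $\infty$-group $\CG$, there is an equivalence
\[
\langle\chi_V,\chi_W\rangle\simeq\dim(\fun_\CG(V,W))
\]
of objects of $\CS$.
\end{thm}

\begin{proof}
Put $U=V^\vee\otimes W$ and $X=\rB\CG$, and let $\delta\colon X\to X\times X$ be the diagonal. By (A5),
\[
\End(U^\CG)\simeq\lim_{(x,y)\in X\times X}\fun(U_x,U_y),
\]
and the identity functor corresponds to the section $(x,y)\mapsto y^*x_!$. The units $1\to x^*x_!$ define a map from $\delta_!1_U$ to this section. It is pointwise invertible by (A5). Since $1_U$ is atomic,
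\[
\dim(U^\CG)\simeq\End(U)\Bigl(1_U,\colim_{g\in\CG}\rho_U(g)\Bigr)^\CG\simeq\Bigl(\colim_{g\in\CG}\chi_U(g)\Bigr)^\CG.
\]
Now apply \eqref{eq_basic}.
\end{proof}

\section{Invertible \texorpdfstring{$n$}{n}-vector spaces}\label{sec_invertible}

\subsection{Low dimensions}

The values in the next proposition are the expected ones; compare \cite{JF22}. Recall that the \emph{Witt group} consists of the nondegenerate braided fusion categories modulo Drinfeld centers of fusion categories \cite{DMNO13}.

\begin{prop}\label{prop_low}
We have $P_1=P_2=P_3=0$. In characteristic zero, $\CB\mapsto\Sigma^2\CB$ identifies the Witt group with $P_4$.
\end{prop}

\begin{proof}
For $n\leq2$, every $n$-vector space is a sum of copies of $\one$. By Corollary \ref{cor_invertible}, an invertible 3-vector space is $\Sigma\CE$ with $\CE$ a simple 2-vector space. The unit of $\CE$ is simple, since its endomorphism algebra is commutative. So $\CE\simeq\one_2$ as an algebra, and $P_3=0$.

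Assume characteristic zero, and identify objects of $\CS_2$ with their categories of elements. We use two facts from \cite{DGNO10}. The center of a fusion category is a nondegenerate braided fusion category. For nondegenerate $\CB$ we have $\CB\otimes\overline\CB\simeq\FZ_1(\CB)$, where the bar reverses the braiding.

Let $\CD$ be a fusion category with multiplication $\mu$. The counit $\mu\mu^R\to1$ is a nonzero morphism in $\FZ_1(\CD)$, so it splits. By Lemma \ref{lem_generate}, the regular bimodule is atomic. Hence $\Sigma\CD\in3\vect$. It is simple because $\dim(\Sigma\CD)=\FZ_1(\CD)$ has a simple unit. Conversely, a simple 3-vector space is $\Sigma\CD$, where $\CD$ is the endomorphism category of a homogeneous element. This category has a simple unit, and it is a fusion category by Lemma \ref{lem_adjoint}.

By Theorem \ref{thm_ss} and (A4), $\Sigma^2\FZ_1(\CD)\simeq\Sigma\End(\Sigma\CD)\simeq\one$. So $\Sigma^2$ defines a homomorphism from the Witt group to $P_4$. If $\Sigma^2\CB\simeq\one$, then $\Sigma\CB\simeq\End(V)$ and $\CB\simeq\dim(V)$ for some $V\in3\vect$. This $V$ is simple, so $\CB$ is the center of a fusion category. The homomorphism is therefore injective.

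By Corollary \ref{cor_invertible}, an invertible 4-vector space is $\Sigma\CE$ with $\CE$ simple. Then $\CE\simeq\Sigma\CB$, where $\CB=\Omega\CE$ is braided multi-fusion. Such a category is a direct sum of braided fusion categories, and there is only one summand because $\CE$ is simple. Applying $\Omega$ to $\CE\otimes\CE^\rev\simeq\End(\CE)$ exhibits $\CB$ as a braided tensor factor of $\FZ_1(\CB)$. So $\CB$ is nondegenerate, which proves surjectivity.
\end{proof}

\subsection{Higher Gauss sums}

Let $p$ be an odd prime different from the characteristic, and let $\zeta\colon\Fb_p\to\bk^\times$ be a nontrivial additive character. Write $K_a=K(\Fb_p,a)$, with base point $e$. By \eqref{eq_pic}, a class $c\in H^N(X;\Fb_p)$ defines a functor
\[
\zeta(c)\colon X\to K(\bk^\times,N)\to\Pic_N\subset\CS_N.
\]
Sums of classes correspond to tensor products. We need a form of higher Fourier inversion; compare \cite{BCSY}.

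\begin{lem}\label{lem_fourier}
Let $a+b=N\geq1$. The functor $K_b\to\CS_N$ given by $v\mapsto\colim_{u\in K_a}\zeta(uv)$ is equivalent to the left Kan extension $e_!\one$.
\end{lem}

\begin{proof}
For $N=1$ this is the ordinary representation theory of $\Fb_p$. Suppose that the lemma holds for $N$ and all $\zeta$. For $a+b=N$, consider the transform
\[
\fun(K_b,\CS_N)\to\fun(K_a,\CS_N),\qquad F\mapsto\colim_v\zeta(uv)\otimes F(v).
\]
Its composite with the transform in the other direction defined by $\zeta^{-1}$ has kernel $(e_!\one)(v-v')$. This is the kernel of the identity. The same holds in the other order, so the transform is an equivalence.

Now let $a+b=N+1$ with $b\geq1$. By (A5), the value at $e$ of the functor in the statement is $\fun(K_a,\CS_N)$. A loop $t\in K_{b-1}$ acts on it by multiplication with $\zeta(\pm ut)$. The constant functor $\one$ thus defines a map from $e_!\one$, as diagrams in $\PrL_{\CS_N}$. At $e$ this map is the transform for $(a,b-1)$, so it is an equivalence.

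It remains to treat $b=0$. Take the colimit over $K_{N+1}$ in the case $(0,N+1)$ just proved. This gives $\bigoplus_{v\in\Fb_p}\colim_{u\in K_{N+1}}\zeta(uv)\simeq\one$. The summand $v=0$ has $\one$ as a retract, and $\one$ is simple. So this summand is $\one$ and the others vanish.
\end{proof}

Let $4\mid n$, and write $n=2r+2$ with $r$ odd. Define the \emph{Gauss sum}
\[
L_{p,\zeta}\coloneqq\colim_{x\in K_{r+1}}\zeta(x^2)\in\CS_n.
\]
The substitution $u=x+y$, $v=x-y$ and Lemma \ref{lem_fourier} give
\[
L_{p,\zeta}\otimes L_{p,\zeta^{-1}}\simeq\colim_{x,y}\zeta(x^2-y^2)\simeq\colim_{u,v}\zeta(uv)\simeq\one.
\]
So $L_{p,\zeta}$ is invertible. It is generated by the element $\ell_p=e_!\one$. By (A5), the endomorphism algebra $\CE_p$ of $\ell_p$ is the colimit over $K_r$ of the looping of $\zeta(x^2)$. Looping kills cup products. Hence, as pointed objects,
\begin{equation}\label{eq_Ep}
\CE_p\simeq\one_{n-1}[K_r]\simeq\Sigma^r\bigl(\one_{r+1}[\Fb_p]\bigr).
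\end{equation}

\subsection{Faithful morphisms}

To distinguish Gauss sums, we need to know that faithfulness passes to counits. In this subsection $f\colon U\to U'$ is a morphism in $\CS_d$ with $U'\in d\vect$. The source need not be dualizable.

\begin{defn}
We call $f$ \emph{1-faithful} if it is the inclusion of a direct summand. For $2\leq i\leq d$, we call $f$ \emph{$i$-faithful} if $U$ has a generating element $x$ such that $U(x,x)\to U'(fx,fx)$ is $(i-1)$-faithful and, when $d\geq3$, the algebra $U(x,x)$ is rigid.

For $d\geq2$, the \emph{counit maps} of $f$ are the morphisms $\varphi(ff^Ry)\to\varphi(y)$ in $\CS_{d-1}$, where $y$ is an element of $U'$ and $\varphi\colon U'\to\one$ is a morphism of $\CS_d$.
\end{defn}

\begin{lem}\label{lem_faithful}
Let $f$ be $i$-faithful.
\begin{enumerate}[(1)]
\item The morphism $f$ sends nonzero elements to nonzero elements.
\item If $i<d$, the counit maps of $f$ are $i$-faithful.
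\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $i=1$. Let $i\geq2$ and argue by induction on $i$. Let $x$ be as in the definition, and write $g\colon A\to A'$ for the algebra morphism $U(x,x)\to U'(fx,fx)$.

(1) Let $z$ be an element with $fz=0$. Every composite $x\to z\to x$ is killed by $g$, so it vanishes. By Lemma \ref{lem_through}, $U(z,z)$ is generated by composites $z\to x\to z$. The product of any two of these is zero. So the multiplication of $U(z,z)$ is zero, and $z=0$.

(2) Here $d\geq3$. Consider the right $A'$-module $N=U'(fx,y)$ and the left $A'$-module $M=\varphi(fx)$. Both lie in $(d-1)\vect$. The counit map is the composite
\[
N\otimes_AM\to N\otimes_{A'}M\to\varphi(y).
\]
The second arrow is a counit map for the direct summand $\gen{fx}\subset U'$, so it is the inclusion of a direct summand. Choose generating elements $s\in N$ and $t\in M$. Then $s\otimes t$ generates $N\otimes_AM$.

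Let $h\colon A'\to M$ send $a$ to $at$. The algebra $A$ is rigid by assumption, and $A'$ is rigid by Lemma \ref{lem_adjoint}. So $(hg)^R$ is an $A$-module functor and $h^R$ is an $A'$-module functor. Tensoring these adjunctions with $N$ computes the right adjoints of $-\otimes t$ on the two relative tensor products. It identifies the map on endomorphisms of $s\otimes t$ with
\begin{equation}\label{eq_interchange}
N(s,s\cdot gg^Rh^Rt)\longrightarrow N(s,s\cdot h^Rt),
\end{equation}
induced by the counit of $g$. This is the counit map of $g$ for the element $h^Rt$ and the morphism $N(s,s\cdot-)\colon A'\to\one$. By induction it is $(i-1)$-faithful.

It remains to check rigidity when $d-1\geq3$. Since $A$ is generated by its elements $a$, the argument of Lemma \ref{lem_through} shows that the source of \eqref{eq_interchange} is generated by the endomorphisms
\[
s\otimes t\to sg(a)\otimes t\simeq s\otimes g(a)t\to s\otimes t
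\]
that come from morphisms $s\to sg(a)$ in $N$ and $g(a)t\to t$ in $M$. These have both adjoints by Lemma \ref{lem_adjoint}.
\end{proof}

For an augmented object $\psi\colon U\to\one$ of $\CS_d$, let $\Lambda U=\psi\psi^R(\one)\in\CS_{d-1}$, augmented by the counit. This is functorial in maps over $\one$. Precomposition with $\psi^R$ is left adjoint to precomposition with $\psi$. So the internal hom from $\Lambda U$ to $\one$ is $U^\vee(\psi,\psi)$. If $U\in d\vect$, then $\Lambda U$ is dualizable, because $\psi^R$ preserves elements. Thus, naturally in a pointed $d$-vector space $W$, we have an equivalence of augmented objects
\begin{equation}\label{eq_lambda}
\Lambda(W^\vee)\simeq(\Omega W)^\vee.
\end{equation}

\subsection{The Gauss sums are distinct}

\begin{thm}\label{thm_infinite}
Let $4\mid n$. Gauss sums for distinct primes are inequivalent. In particular, $P_n$ is infinite.
\end{thm}

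\begin{proof}
Write $n=2r+2$ and $d=2r+1$. The inverse of a Gauss sum is a Gauss sum for the same prime. So suppose, for a contradiction, that $L_{p,\zeta}\otimes L_{q,\zeta'}\simeq\one$ with $p\neq q$. The element $\ell_p\otimes\ell_q$ becomes a nonzero $V\in d\vect$, and
\[
\CE\coloneqq\CE_p\otimes\CE_q\simeq\End(V).
\]
Put $G=\Fb_p\times\Fb_q$. By \eqref{eq_Ep}, we have $\CY\coloneqq\Omega^r\CE\simeq\one_{r+1}[G]$ and $\CE\simeq\Sigma^r\CY$.

\emph{Step 1: a subgroup of $G$.} Point $V$ by a homogeneous element $v$, and put $B=\Omega^rV\in(r+1)\vect$. We claim that the unit of $\Omega^jV$ lies in a single simple summand for $1\leq j\leq r$. This holds for $j=1$. Suppose that it holds for some $j<r$ but fails for $j+1$. Then the unit of $\Omega^jV$ splits as $y_1\oplus y_2$ with both terms nonzero. By the Eckmann--Hilton argument, the tensor product of the two projectors is their composite, so $y_1y_2=0$. But the unit lies in $\gen{y_2}$, so $y_1=0$. This contradiction proves the claim.

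Let $B^0=\gen1\subset B$. It is a simple summand and an $E_r$-subalgebra. Evaluation at $v$ gives an algebra morphism $\CY\to B$. Write $\bar a$ for the image of $a\in G$. The invertible elements $\bar a$ permute the simple summands of $B$. Let $H\subset G$ be the stabilizer of $B^0$. Finally, put $V'=\Sigma^rB^0$, and let $f\colon V'\to V$ be the pointed morphism adjoint to $B^0\subset B$.

\emph{Step 2: $H$ is trivial.} Otherwise we may assume that $\Fb_p\subset H$. The $E_r$-algebra $B$ is a module over $\Omega^r\CE_p$, and $B^0$ is then a submodule. Applying $\Sigma^r$ makes $V'$ a module over $\Sigma^r\Omega^r\CE_p\simeq\CE_p$. Hence there is a linear functor $L_{p,\zeta}\simeq\Sigma\CE_p\to\CS_d$ that sends $\ell_p$ to $V'$.

Let $\widetilde K$ be the homotopy fiber of $\zeta(x^2)\colon K_{r+1}\to K(\bk^\times,n)$. The diagram defining $L_{p,\zeta}$ is trivialized on $\widetilde K$. This gives a family of objects of $L_{p,\zeta}$, and thus a map
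\[
\theta\colon\widetilde K\to\rB\Aut(V').
\]
On $\pi_d\widetilde K=\bk^\times$ it is the action of scalars. This is injective, as one sees by evaluating at the base point of $V'$: the $\bk$-algebra $\Omega^{d-1}V'$ is nonzero.

Let $\alpha$ be the generator $1$ of $\pi_{r+1}\widetilde K=\Fb_p$. The Whitehead square $[\alpha,\alpha]\in\pi_d\widetilde K$ is nonzero. Otherwise $\alpha\vee\alpha$ would extend to $S^{r+1}\times S^{r+1}$. Since $r+1$ is even, $\zeta(x^2)$ would take the value $\zeta(2)\neq1$ on its fundamental class, whereas this class vanishes on $\widetilde K$. Therefore
\begin{equation}\label{eq_whitehead}
[\theta_*\alpha,\theta_*\alpha]\neq0.
\end{equation}

On the other hand, $V'\simeq\Sigma^{r+1}R$ for the $E_{r+1}$-algebra $R=\Omega B$ in $\CS_r$. The mapping spaces of $\CS_r$ are $(r-1)$-truncated, so $R$ is a commutative algebra \cite[Corollary 5.1.1.7]{HA}. Hence so is $V'$. Let $V'^\times$ be its space of invertible elements. Multiplication and evaluation at the unit give maps
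\[
V'^\times\to\Aut(V')\to\map(\one,V')
\]
whose composite is an inclusion of components. The fiber of the second map over the unit is $\Aut_{E_{r+1}}(R)$, which is $(r-1)$-truncated. So the first map is an isomorphism on $\pi_r$. Thus $\theta_*\alpha$ comes from the infinite loop space $\rB V'^\times$, where Whitehead products vanish. This contradicts \eqref{eq_whitehead}.

\emph{Step 3: $H$ is not trivial.} This step is an algebraic form of remote detectability \cite{JF22}. Consider the morphisms
\begin{equation}\label{eq_chain}
V^\vee\longrightarrow V^\vee\otimes V'\xrightarrow{\ 1\otimes f\ }V^\vee\otimes V\simeq\CE^\vee\xrightarrow{\ \ev\ }\one,
\end{equation}
where the first is given by the base point of $V'$. Let $\psi\colon V^\vee\otimes V'\to\one$ be the resulting augmentation. Then $V\otimes\psi$ is the action map
\[
\Sigma^r(\CY\otimes B^0)\simeq\CE\otimes V'\longrightarrow V.
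\]
Suppose that $H=0$. Applying $\Omega^r$ to this map gives the inclusion of the direct summand $\bigoplus_{a\in G}\bar aB^0\subset B$. The algebras $\Sigma^j(\CY\otimes B^0)$ with $0\leq j<r$ are generated by invertible objects, so they are rigid. Hence $V\otimes\psi$ is $(r+1)$-faithful.

The counit map of $V\otimes\psi$ for the pair $(v^*,v)$ is $V(v,v)$ tensored with the augmentation of $\Lambda(V^\vee\otimes V')$. It has the same form as $V\otimes\psi$, so we can repeat the construction with a nonzero element of $V(v,v)$. Lemma \ref{lem_faithful}(2) applies at each of the levels $2r+1,\dots,r+2$. Put $X=\Lambda^r(V^\vee\otimes V')$. We obtain a nonzero $T\in(r+1)\vect$ such that $T\otimes X\to T$ is $(r+1)$-faithful.

By \eqref{eq_lambda}, applying $\Lambda^r$ to \eqref{eq_chain} gives
\[
B^\vee\longrightarrow X\longrightarrow\CY^\vee\longrightarrow\one,
\]
where $B^\vee\to\CY^\vee\to\one$ is dual to $\one\to\CY\to B$. Choose $a\neq0$ in $G$ and a nonzero element $t$ of $T$. Let $z=B(\bar a,-)\in B^\vee$. The image of $z$ in $\one$ is $B(\bar a,1)=0$. By Lemma \ref{lem_faithful}(1), the image of $t\otimes z$ in $T\otimes X$ is zero. So its image in $T\otimes\CY^\vee$ is zero. By Theorem \ref{thm_ss}, $z$ maps to zero in $\CY^\vee$. But this image takes the value $B(\bar a,\bar a)\neq0$ at $a$. Hence $H\neq0$.

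Steps 2 and 3 contradict each other, which proves the theorem.
\end{proof}

\subsection{Consequences for characters}

\begin{thm}\label{thm_final}
Let $\CG$ be an $\infty$-group. Consider the map $\chi$ from irreducible $n$-representations of $\CG$ to Lagrangian algebras in class functors.
\begin{enumerate}[(1)]
\item For $n=2$ it is bijective on equivalence classes.
\item For $n=2,3$, every $n$-representation is determined by its character as an $E_2$-algebra.
\item If $n\equiv3\pmod4$, infinitely many inequivalent Lagrangian algebras are not characters.
\item If $n\equiv0\pmod4$, infinitely many inequivalent irreducible $n$-representations have the character of the trivial representation.
\item The nonempty homotopy fibers of $\chi$ are equivalent to $\Pic_n$. They reduce to the space of scalars $K(\bk^\times,n)$ if and only if $n\leq3$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1) and (2) follow from Corollary \ref{cor_main} and Proposition \ref{prop_low}. Statement (3) follows from the surjectivity of $b$ and Theorem \ref{thm_infinite}. For (4), take the Gauss sums with trivial action. Statement (5) follows from Theorem \ref{thm_main} and \eqref{eq_pic}, since $P_1=P_2=P_3=0$ and $P_4\neq0$.
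\end{proof}

\begin{rem}
For a finite 2-group in characteristic zero, Definition \ref{defn_lagrangian} agrees with the definition in \cite{HXZ}, since both select exactly the full centers of irreducible 2-representations. Thus (1) is the bijection of \cite{HXZ}, without the assumptions on the group and the characteristic.
\end{rem}

\begin{expl}
In characteristic zero, let $\CB$ be a nondegenerate braided fusion category with nonzero Witt class, for instance an Ising category. For any $\CG$, the full center of $\one_3[\CG]\to\one_3\to\Sigma\CB$ is a Lagrangian algebra whose underlying class functor is constant with value $\CB$. Its Brauer class is the Witt class of $\CB$, so it is not a 3-character. One level higher, $\Sigma^2\CB$ with trivial action has the 4-character of $\one_4$, but is not equivalent to $\one_4$.
\end{expl}

\begin{rem}
We expect that $P_n\neq0$ for every $n\geq4$, so that characters determine $n$-representations only for $n\leq3$. The results of Johnson-Freyd and Yu \cite{JFY22} on $(4+1)$-dimensional topological orders support this for $n=6$. We have proved it only for $4\mid n$.
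\end{rem}

\end{document}
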